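\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Dense sets in cyclic groups with no large set of\\ pairwise popular differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a dense subset $A$ of an abelian group of order $N$, how large a set $B$ can one find whose differences are all $c$-popular differences of $A$? In $\F_2^n$, an example of Wolf limits $|B|$ to $N^{1-\Omega(1/\log^2(1/c))}$. Sanders found sets of size $N^{1-O(1/\log(1/c))}$ and raised the problem of closing the gap. We determine the correct power of the logarithm in cyclic groups and in vector spaces of large characteristic. In these groups the exponent in Sanders's bound is sharp up to a factor $O(\log\log(1/c))$, at every density below $1/2$. The case of $\F_2^n$ remains open. The proof uses Euclidean concentration of measure on high dimensional tori. It also gives $K_4$-free circulant graphs with the density and independence number of the Bollob\'as--Erd\H{o}s graph.
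\end{abstract}

\section{Introduction}

Analytic arguments that locate structure in a difference set $A-A$ usually locate it among the differences with many representations. Let $G$ be an abelian group of order $N$, let $A\subseteq G$, and write $r_A(s)$ for the number of pairs $(x,y)\in A^2$ with $x-y=s$. For $0<c<1$, the \emph{popular difference set} of $A$ is
\[
D_c(A):=\{s\in G: r_A(s)>c|A|^2/N\}.
\]
To understand the limits of such arguments, one asks how closely $D_c(A)$ resembles a true difference set. Wolf~\cite{Wolf} considered the following problem (see also \cite[Problem~1.6]{Sanders}).
\begin{itemize}
\item[] \emph{If $A$ is dense, how large a set $B$ with $B-B\subseteq D_c(A)$ must exist?}
\end{itemize}
Gowers's proof of the Balog--Szemer\'edi theorem~\cite{Gowers}, an early instance of dependent random choice~\cite{FS}, gives a dense set $B$ almost all of whose differences are popular. Using Ruzsa's niveau sets~\cite{Ruzsa87,Ruzsa91}, Wolf proved that `almost all' cannot be replaced by `all', both in $\Z_N$ and in $\F_2^n$. Kostochka and Sudakov~\cite{KS} had found the same obstruction for common neighborhoods in graphs, and Griesmer~\cite{Griesmer} later obtained an analogue in $\Z$. The quantitative picture in $\F_2^n$ is as follows.

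\begin{theorem}[\cite{Wolf,Sanders}]\label{thm:known}
Fix $c\in(0,1/2]$, let $n$ be sufficiently large and put $N=2^n$.
\begin{itemize}
\item[(i)] There is a set $A\subseteq\F_2^n$ of density $\Omega(1)$ such that every $B$ with $B-B\subseteq D_c(A)$ has $|B|\le N^{1-\Omega(1/\log^2(1/c))}$.
\item[(ii)] For every $A\subseteq\F_2^n$ of density $\Omega(1)$, there is a set $B$ with $B-B\subseteq D_c(A)$ and $|B|\ge N^{1-O(1/\log(1/c))}$.
\end{itemize}
\end{theorem}

Part (i) is due to Wolf. Part (ii) is due to Sanders, who raised the problem of closing the gap between the two. His argument works in every abelian group. For $\Z_N$, the main setting of~\cite{Wolf}, we know of no earlier example that does better than (i). We show that in cyclic groups the correct power of $\log(1/c)$ is the one in (ii).

\begin{theorem}\label{thm:cyclic}
For every $\eps\in(0,1/2)$ there is $\kappa>0$ such that the following holds. Let $0<\alpha\le 1/2-\eps$, $K\ge2$ and $c=\alpha^K$. For every $N$ there is a set $A\subseteq\Z_N$ of density at least $\alpha$ such that every $B$ with $B-B\subseteq D_c(A)$ satisfies
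\[
|B|\le 2N^{1-\kappa/(K\log K)}.
\]
\end{theorem}

The threshold $1/2$ cannot be raised: a set of density $1/2+\eps$ has $D_c(A)=G$ for all $c<2\eps$. The exponent is best possible apart from the factor $\log K$, by Sanders's bound. We include a short proof of that bound for general groups.

\begin{proposition}[Sanders~\cite{Sanders}]\label{prop:tight}
Let $0<\alpha<1$, $K>0$ and $c=\alpha^K$. If $A$ has density at least $\alpha$ in an abelian group $G$ of order $N\ge 2$, then there is a set $B$ with $B-B\subseteq D_c(A)$ and $|B|\ge\frac{\alpha}{2}N^{1-1/(K+1)}$.
\end{proposition}

\begin{proof}
The case $A=G$ is trivial. For fixed $c$ the bound increases with $\alpha$, so we may assume that $A$ has density exactly $\alpha$. Let $r=\lceil\log N/\log(1/(c\alpha))\rceil$, and let $U$ be the intersection of $r$ independent uniformly random translates of $A$. Each element lies in $U$ with probability $\alpha^r$. A pair with difference outside $D_c(A)$ lies in $U$ with probability at most $(c\alpha^2)^r$. Delete one element of every such pair from $U$, and call the resulting set $B$. As $0\in D_c(A)$, we have $B-B\subseteq D_c(A)$. Moreover,
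\[
\E|B|\ge\alpha^rN-\tfrac12N^2(c\alpha^2)^r\ge\tfrac12\alpha^rN\ge\tfrac{\alpha}{2}N^{1-1/(K+1)}.\qedhere
\]
\end{proof}

Thus, for fixed $\alpha<1/2$, fixed $c$ and large $N$, the largest size of $B$ that can be guaranteed in $\Z_N$ is $N^{1-\vartheta}$, where
\[
\frac{1}{\log(1/c)\log\log(1/c)}\ \lesssim_\alpha\ \vartheta\ \lesssim_\alpha\ \frac{1}{\log(1/c)}\qquad\text{as }c\to0.
\]
The parameter $K$ may also grow with $N$. For fixed $\eps,\delta>0$, take $K$ to be a small multiple of $\log N/\log\log N$. This gives a set $A$ of density at least $1/2-\eps$ such that every set of density $\delta$ has a difference $s$ with $r_A(s)\le N^{1-\Omega(1/\log\log N)}$. An exponent of the shape in Theorem~\ref{thm:known}(i) would only give $r_A(s)\le Ne^{-\Omega(\sqrt{\log N})}$.

Theorem~\ref{thm:cyclic} is the case $B=B'$ of the next result, after halving $\kappa$. The result also covers $\F_p^n$ when $p$ is large in terms of $K$ and $\eps$.

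\begin{theorem}\label{thm:general}
For every $\eps\in(0,1/2)$ there is $\kappa>0$ such that the following holds. Let $0<\alpha\le1/2-\eps$, $K\ge2$ and $c=\alpha^K$. Let $G$ be either a cyclic group, or a product of cyclic groups each of order at least $160\sqrt K/\eps$. Then there is a set $A=-A\subseteq G$ of density at least $\alpha$ such that
\[
|B||B'|\le 2|G|^{2-\kappa/(K\log K)}\qquad\text{whenever }B-B'\subseteq D_c(A).
\]
\end{theorem}

Two things are left unresolved. We do not remove the factor $\log K$. Also, the proof needs characters of large order, so it does not narrow the gap in $\F_2^n$, the group for which Sanders stated his question.

The construction has a second application, in Ramsey--Tur\'an theory. Szemer\'edi~\cite{Szemeredi} proved that a $K_4$-free graph on $N$ vertices with independence number $o(N)$ has average degree at most $(1/4+o(1))N$. Bollob\'as and Erd\H{o}s~\cite{BE} gave a matching construction on high dimensional spheres. Fox, Loh and Zhao~\cite{FLZ} showed that, at degree $(1/4-\eps)N$, its independence number can be made $N\exp(-\Omega(\sqrt{\log N/\log\log N}))$. By a theorem of Sudakov~\cite{Sudakov}, no dense $K_4$-free graph has independence number $N\exp(-\omega(\sqrt{\log N}))$. We obtain the parameters of~\cite{FLZ} with a circulant graph.

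\begin{theorem}\label{thm:circulant}
For every $\eps\in(0,1/4)$ there is $\kappa>0$ such that, for all sufficiently large even $N$, there is a $K_4$-free Cayley graph on $\Z_N$ with degree at least $(1/4-\eps)N$ and independence number at most $N\exp(-\kappa\sqrt{\log N/\log\log N})$.
\end{theorem}

\paragraph{Proof sketch.}
It helps to see first where the square in Theorem~\ref{thm:known}(i) comes from. There $A$ is a Hamming ball of constant density. Vectors within Hamming distance about $n/K$ of the all-ones vector have only $e^{-\Omega(K)}2^n$ representations. The isoperimetric inequality for the cube finds such a vector in $B-B$ once $B$ has density $e^{-O(n/K^2)}$.

We take $A$ to be a niveau set, that is, a level set of a sum of $k$ cosines, and view it inside the torus $\T^k$. Niveau sets and concentration on tori were already combined by Wolf~\cite{Wolf}. Our gain comes from measuring distance in the Euclidean metric. A shift that is at Euclidean distance about $\sqrt{k/K}$ from the antipode $(\frac12,\dots,\frac12)$ is as unpopular as before, even if it misses the antipode in every coordinate. Euclidean concentration finds such a shift in $B-B$ as soon as $B$ has density $e^{-O(k/K)}$.

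For this to work, the group must approximate the torus to within $O(K^{-1/2})$ in each coordinate. Reading its elements in base $M\approx\sqrt K$ achieves this with $k\approx\log N/\log K$. The same trade between dimension and precision appears in the analysis of the Bollob\'as--Erd\H{o}s graph in~\cite{FLZ}. The resulting coordinates are dependent, and rounding them to independent ones would introduce errors that are too large when $K$ is small compared with $k$. We therefore estimate $r_A$ directly in the group, using Riesz products.

\paragraph{Organization.}
Section~\ref{sec:prelim} describes the map into the torus and its distributional properties. Section~\ref{sec:proofs} contains the two constructions.

\paragraph{Notation.}
We write $\Z_N=\Z/N\Z$ and $\T=\R/\Z$, and $\vol$ is the Haar probability measure on $\T^k$. Logarithms are natural. For $u\in\T$, let $\|u\|$ be the distance from $u$ to $0$. For $\bm u\in\T^k$, let $\|\bm u\|=(\sum_j\|u_j\|^2)^{1/2}$; distances on $\T^k$ refer to this metric. The Euclidean norm on $\R^k$ is $|\cdot|$. We put
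\[
\bm h=(\tfrac12,\dots,\tfrac12)\in\T^k\qquad\text{and}\qquad\phi(\bm u)=\sum_{j=1}^k\cos2\pi u_j,
\]
so that $\phi(-\bm u)=\phi(\bm u)$ and $\phi(\bm u+\bm h)=-\phi(\bm u)$.

\section{Preliminaries}\label{sec:prelim}

Throughout this section, $M\ge5$ is an integer and $G=\Z_{N_1}\times\dots\times\Z_{N_m}$ with every $N_i\ge M$. Let $k_i=\lfloor\log N_i/\log M\rfloor$ and $k=k_1+\dots+k_m$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we have
\begin{equation}\label{eq:k}
k\ge\frac{\log|G|}{2\log M}.
\end{equation}
The \emph{base-$M$ map} of $G$ is the homomorphism
\[
\psi\colon G\to\T^k,\qquad\psi(x)=\big(M^{j-1}x_i/N_i\big)_{1\le i\le m,\ 1\le j\le k_i}.
\]
When the factors play no role, we denote its coordinates by $\psi_1,\dots,\psi_k$. Probabilities and expectations refer to a uniformly random $x\in G$. Polynomials of low degree cannot distinguish $\psi(x)$ from a uniform point of the torus.

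\begin{fact}\label{fact:moments}
If $P$ is a trigonometric polynomial on $\T^k$ of degree at most $4$ in each variable, then $\E P(\psi(x))=\int_{\T^k}P$.
\end{fact}

\begin{proof}
It suffices to show that $x\mapsto\exp(2\pi\sqrt{-1}\,\bm e\cdot\psi(x))$ is a non-trivial character for every non-zero $\bm e\in\{-4,\dots,4\}^k$. Choose $i$ such that some $e_{ij}$ is non-zero, and put $n_i=\sum_je_{ij}M^{j-1}$. For every $\ell\ge0$ we have $4(1+M+\dots+M^{\ell-1})<M^\ell$. Hence the leading term of $n_i$ exceeds the sum of the others in absolute value, and $0<|n_i|<M^{k_i}\le N_i$. So the character is non-trivial on $\Z_{N_i}$.
\end{proof}

The following tail bound is a form of Rudin's inequality~\cite{Rudin}.

\begin{lemma}\label{lem:tail}
Let $\bm w\in\T^k$, let $\sigma,y>0$, and let $\bm a\in\R^k$ satisfy $|\bm a|\le\sigma$. Then
\[
\PP\Big(\sum_{j=1}^ka_j\cos2\pi(\psi_j(x)+w_j)\ge y\Big)\le e^{-y^2/(2\sigma^2)}.
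\]
\end{lemma}

\begin{proof}
By convexity, $e^{bv}\le\cosh b+v\sinh b$ for $b\in\R$ and $|v|\le1$. Call the sum $Z$. For $\lambda>0$, Fact~\ref{fact:moments} gives
\[
\E e^{\lambda Z}\le\E\prod_j\big(\cosh\lambda a_j+\cos2\pi(\psi_j(x)+w_j)\,\sinh\lambda a_j\big)=\prod_j\cosh\lambda a_j\le e^{\lambda^2\sigma^2/2}.
\]
Apply Markov's inequality with $\lambda=y/\sigma^2$.
\end{proof}

We next bound the density of niveau sets from below. Part (i) follows the proof of the Salem--Zygmund central limit theorem~\cite{SZ}. We give the argument because we need it to be uniform in $G$ and $M$.

\begin{lemma}\label{lem:density}
\begin{itemize}
\item[(i)] For every $\eps\in(0,1/2)$ there is $k_0=k_0(\eps)$ such that, if $k\ge k_0$ and $\bm w\in\T^k$, then $\PP\big(\phi(\psi(x)+\bm w)\ge\eps\sqrt k\big)\ge1/2-\eps$.
\item[(ii)] If $1\le\theta\le\sqrt k/4$, then $\PP\big(\phi(\psi(x))\ge\theta\sqrt k\big)\ge e^{-10\theta^2}$.
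\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $v_j=\cos2\pi(\psi_j(x)+w_j)$, $Z=k^{-1/2}\sum_jv_j$ and $V=k^{-1}\sum_jv_j^2$. Fix $\lambda\in\R$, and let $Q=\prod_j(1+i\lambda v_j/\sqrt k)$. Then $|Q|\le e^{\lambda^2/2}$, and Fact~\ref{fact:moments} gives
\[
\E Q=1\qquad\text{and}\qquad\E(V-1/2)^2=\frac1{8k}.
\]
For real $u$ with $|u|\le1/2$ we have $e^{iu}=(1+iu)\exp(-u^2/2+O(|u|^3))$. Therefore
\[
\E e^{i\lambda Z}=\E\big[Qe^{-\lambda^2V/2}\big]+O_\lambda(k^{-1/2})=e^{-\lambda^2/4}+O_\lambda(k^{-1/2}),
\]
where the implied constants depend only on $\lambda$. By L\'evy's continuity theorem, along any sequence of triples $(G,M,\bm w)$ with $k\to\infty$, the variable $Z$ converges in distribution to a centered normal variable of variance $1/2$. This limit has density at most $1/\sqrt\pi$, so it exceeds $\eps$ with probability at least $1/2-\eps/\sqrt\pi>1/2-\eps$. The claim follows.

(ii) Let $\mu=4\theta/\sqrt k\le1$ and $R(x)=\prod_j(1+\mu\cos2\pi\psi_j(x))\ge0$. By Fact~\ref{fact:moments}, $R$ is a probability density on $G$ and
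\[
\E R^2=(1+\mu^2/2)^k\le e^{8\theta^2}.
\]
The same fact shows that, with respect to this density, $\phi(\psi(x))$ has mean $\mu k/2=2\theta\sqrt k$ and variance $k(1/2-\mu^2/4)\le k/2$. Let $Y$ be the event that $\phi(\psi(x))\ge\theta\sqrt k$. Chebyshev's inequality gives $\E[R1_Y]\ge1-1/(2\theta^2)\ge1/2$. By the Cauchy--Schwarz inequality, $\PP(Y)\ge\frac14e^{-8\theta^2}\ge e^{-10\theta^2}$.
\end{proof}

We use Gaussian concentration in the form due to Maurey~\cite{Maurey} (see also \cite[Lecture~8]{Ball}). If $\gamma$ is the standard Gaussian measure on $\R^k$ and $X$ is a Borel set with $\gamma(X)>0$, then
\[
\int e^{\dist(\bm z,X)^2/4}\,d\gamma(\bm z)\le\frac1{\gamma(X)}.
\]
Applying the normal distribution function to each coordinate defines a $(2\pi)^{-1/2}$-Lipschitz map $\R^k\to\T^k$ that sends $\gamma$ to $\vol$. Taking preimages under this map, we see that compact sets $X,X'\subseteq\T^k$ of positive measure satisfy
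\begin{equation}\label{eq:conc}
\vol(X)\vol(X')\le e^{-\pi\dist(X,X')^2/2}\le e^{-\dist(X,X')^2}.
\end{equation}
This transfers to $G$ as follows.

\begin{lemma}\label{lem:conc}
Let $B,B'\subseteq G$ have densities $\beta,\beta'>0$, and let $\bm w\in\T^k$. Then there is $s\in B-B'$ with
\[
\|\psi(s)-\bm w\|\le\sqrt{\log\frac1{\beta\beta'}}+\frac{4\sqrt k}{M}.
\]
\end{lemma}

\begin{proof}
We first couple a uniform $x\in G$ with a uniform $\bm u\in\T^k$. Let $\xi_i$ and $\eta_{ij}$, for $i\le m$ and $j\le k_i$, be independent and uniform in $[0,1)$. Let $d_{ij}$ be the $j$-th digit of $\xi_i$ in base $M$. Set
\[
x_i=\lfloor N_i\xi_i\rfloor\qquad\text{and}\qquad u_{ij}=(d_{ij}+\eta_{ij})/M.
\]
Then $x$ is uniform. So is $\bm u$, because the digits are independent and uniform. Both $u_{ij}$ and the fractional part of $M^{j-1}\xi_i$ lie in $[d_{ij}/M,(d_{ij}+1)/M)$, and
\[
|M^{j-1}\xi_i-M^{j-1}x_i/N_i|\le M^{j-1}/N_i\le1/M.
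\]
Hence $\|\bm u-\psi(x)\|\le2\sqrt k/M$ always holds.

Let $X$ and $X'$ be the closed $(2\sqrt k/M)$-neighborhoods of $\psi(B)$ and $\psi(B')+\bm w$, respectively. The coupling shows that $\vol(X)\ge\beta$ and $\vol(X')\ge\beta'$. By \eqref{eq:conc}, $\dist(X,X')\le\sqrt{\log(1/(\beta\beta'))}$, and the triangle inequality completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:circulant}}\label{sec:proofs}

\subsection{Popular differences}

Let $\eps,\alpha,K$ and $G$ be as in Theorem~\ref{thm:general}. Put
\[
M=\lceil160\sqrt K/\eps\rceil,\qquad L=\log(1/\alpha),\qquad k_*=\max\{k_0(\eps),16\},
\]
where $k_0$ is given by Lemma~\ref{lem:density}. As $K\ge2$, there is $C=C(\eps)$ with $\log M\le C\log K$. We will prove the theorem with
\[
\kappa=\min\Big\{\frac{\log2}{Ck_*},\ \frac{\eps^2}{3200C}\Big\}.
\]
If $\log|G|\le2k_*\log M$, then $|G|^{\kappa/(K\log K)}\le2$. The conclusion is then trivial, and we may take $A=G$. So assume that $\log|G|>2k_*\log M$. Now $G$ is a product of cyclic groups of order at least $M$, also when it is itself cyclic.

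\paragraph{Construction 1.}
Let $\psi\colon G\to\T^k$ be the base-$M$ map. By \eqref{eq:k}, we have $k\ge k_*$. Define
\[
\theta=\begin{cases}\eps,&\text{if }L\le10,\\[2pt]\min\{\sqrt{L/10},\sqrt k/4\},&\text{if }L>10,\end{cases}
\qquad\text{and}\qquad\rho=\frac{\eps}{20}\sqrt{\frac kK}.
\]
Our set is
\[
A=\{x\in G:\phi(\psi(x))\ge\theta\sqrt k\}.
\]

\medskip

Since $\phi$ is even, $A=-A$. The proof of the theorem rests on Lemmas~\ref{lem:size} and~\ref{lem:unpopular} below, which say that $A$ is large and that shifts near $\bm h$ are unpopular.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:size}, $A$ has density at least $\alpha$. Let $B,B'$ be non-empty sets of densities $\beta,\beta'$ with $B-B'\subseteq D_c(A)$. By Lemma~\ref{lem:unpopular}, every $s\in B-B'$ has $\|\psi(s)-\bm h\|>\rho$. The choice of $M$ gives $4\sqrt k/M\le\rho/2$. So Lemma~\ref{lem:conc}, applied with $\bm w=\bm h$, yields $\log(1/(\beta\beta'))>\rho^2/4$. Together with \eqref{eq:k}, this gives
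\[
\log\frac1{\beta\beta'}>\frac{\eps^2k}{1600K}\ge\frac{\eps^2\log|G|}{3200K\log M}\ge\frac{\kappa\log|G|}{K\log K},
\]
as required.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{lem:size}
The set $A$ has density at least $\alpha$.
\end{lemma}

\begin{proof}
If $L\le10$, Lemma~\ref{lem:density}(i) shows that the density is at least $1/2-\eps\ge\alpha$. If $L>10$, then $1\le\theta\le\sqrt k/4$ because $k\ge16$. By Lemma~\ref{lem:density}(ii), the density is at least $e^{-10\theta^2}\ge e^{-L}=\alpha$.
\end{proof}

\begin{lemma}\label{lem:unpopular}
If $s\in G$ satisfies $\|\psi(s)-\bm h\|\le\rho$, then $s\notin D_c(A)$.
\end{lemma}

\begin{proof}
Choose $\bm t\in\R^k$ with $|\bm t|\le\rho$ and $\psi(s)=\bm h+\bm t$ in $\T^k$. Set
\[
a_j=2\sin\pi t_j\qquad\text{and}\qquad w_j=t_j/2-1/4.
\]
Then $|\bm a|^2\le4\pi^2\rho^2\le40\rho^2$. For every $x\in G$,
\begin{equation}\label{eq:sum}
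\phi(\psi(x))+\phi(\psi(x+s))=\phi(\psi(x))-\phi(\psi(x)+\bm t)=\sum_{j=1}^ka_j\cos2\pi(\psi_j(x)+w_j).
\end{equation}
If $x$ and $x+s$ both lie in $A$, then \eqref{eq:sum} is at least $2\theta\sqrt k$. There are two cases.

Suppose first that $\theta=\sqrt k/4$. By the Cauchy--Schwarz inequality, \eqref{eq:sum} is at most
\[
|\bm a|\sqrt k\le\sqrt{40}\,\rho\sqrt k<k/2=2\theta\sqrt k
\]
for every $x$. Hence $r_A(s)=0$.

Otherwise, the definition of $\theta$ gives $\theta^2\ge\eps^2L/10$. Lemma~\ref{lem:tail} with $\sigma^2=40\rho^2$ and $y=2\theta\sqrt k$ shows that
\[
\frac{r_A(s)}{|G|}\le\exp\Big(-\frac{\theta^2k}{20\rho^2}\Big)=\exp\Big(-\frac{20K\theta^2}{\eps^2}\Big)\le e^{-2KL}=\alpha^{2K}.
\]
As $K\ge2$, Lemma~\ref{lem:size} gives $\alpha^{2K}\le c\alpha^2\le c(|A|/|G|)^2$. In both cases $s\notin D_c(A)$.
\end{proof}

\subsection{Circulant graphs}

Fix $\eps\in(0,1/4)$, and let $N=2N'$ be sufficiently large. We follow the pattern of Bollob\'as and Erd\H{o}s~\cite{BE}: nearly antipodal points are joined within each of two classes, and about half of the pairs are joined between the classes. Here the classes are the even and the odd residues, and both rules are invariant under translation.

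\paragraph{Construction 2.}
Let $M=\lceil\log N\rceil$, and let $\psi'\colon\Z_{N'}\to\T^k$ be the base-$M$ map of $\Z_{N'}$. Thus $k=(1+o(1))\log N/\log\log N$. Define a homomorphism $\psi\colon\Z_N\to\T^k$ by $\psi(x)=(M^{j-1}x/N)_{1\le j\le k}$, so that
\[
\psi(2y)=\psi'(y)\qquad\text{and}\qquad\psi(2y+1)=\psi'(y)+\psi(1).
\]
Let $\rho^2=\eps\sqrt k/10$, and put
\begin{align*}
S&=\{s\in\Z_N: s\text{ is even and }\|\psi(s)-\bm h\|\le\rho\},\\
T&=\{z\in\Z_N: z\text{ is odd and }\phi(\psi(z))\ge\eps\sqrt k\}.
\end{align*}
For large $N$ we have
\begin{equation}\label{eq:rho}
8\sqrt k/M\le\rho<\sqrt k/6=\|\bm h\|/3.
\end{equation}
In particular $0\notin S$. Both sets are symmetric, so $S\cup T$ defines a Cayley graph $\Gamma$ on $\Z_N$.

\begin{proof}[Proof of Theorem~\ref{thm:circulant}]
Lemma~\ref{lem:density}(i), applied to $\psi'$ with $\bm w=\psi(1)$, gives $|T|\ge(1/2-\eps)N'$. So $\Gamma$ has degree at least $(1/4-\eps)N$. It is $K_4$-free by Lemma~\ref{lem:K4} below.

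Let $I$ be a non-empty independent set. After a translation, at least half of its elements are even. Then $B=\{y\in\Z_{N'}:2y\in I\}$ has density $\beta\ge|I|/N$. By independence, every $s\in B-B$ has $\|\psi'(s)-\bm h\|>\rho$. Lemma~\ref{lem:conc} and \eqref{eq:rho} now imply $2\log(1/\beta)>\rho^2/4$. Hence
\[
|I|\le Ne^{-\rho^2/8}=Ne^{-\eps\sqrt k/80},
\]
which proves the theorem with $\kappa=\eps/100$.
\end{proof}

\begin{lemma}\label{lem:K4}
The graph $\Gamma$ is $K_4$-free.
\end{lemma}

\begin{proof}
A triangle inside one parity class gives $s_1,s_2,s_3\in S$ with $s_1+s_2+s_3=0$. Applying $\psi$, we get $\|\bm h\|=\|3\bm h\|\le3\rho$, contrary to \eqref{eq:rho}.

A copy of $K_4$ must therefore have two even vertices $v,v-s$ and two odd vertices $v',v'+s'$, where $s,s'\in S$. With $z=v'-v$, the four elements $z$, $z+s$, $z+s'$ and $z+s+s'$ all lie in $T$. Write $\bm u=\psi(z)$, $\psi(s)=\bm h+\bm t$ and $\psi(s')=\bm h+\bm t'$, where $\bm t,\bm t'\in\R^k$ have norm at most $\rho$. Adding the four inequalities that define membership in $T$ gives
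\[
\phi(\bm u)-\phi(\bm u+\bm t)-\phi(\bm u+\bm t')+\phi(\bm u+\bm t+\bm t')\ge4\eps\sqrt k.
\]
The second derivative of $\cos2\pi u$ is bounded in absolute value by $4\pi^2$. So the left-hand side is at most
\[
4\pi^2\sum_j|t_j||t'_j|\le4\pi^2\rho^2<4\eps\sqrt k,
\]
a contradiction.
\end{proof}

\end{document}
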